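# Kac's walk fools degree-$k$ polynomials after $\tilde O(n+k)$ steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pillai, Smith and Vaikuntanathan proved that polynomials of degree $k$ cannot distinguish Haar measure on $\mathrm{SO}(n)$ from $\tilde O(nk^2)$ steps of Kac's walk. We show that the true threshold is $n+k$, up to logarithmic factors, for every $k\le n^2$. For $k\le n^{1-\varepsilon}$ it is exactly of order $n\log n$. The upper bound holds in a strong form: at these times the walk is close in total variation to a measure whose moments of degree at most $k$ are exactly those of Haar measure.

## 1. Introduction

Let $R_{ij}(\theta)$ be the rotation of $\mathbb R^n$ by angle $\theta$ in the $(i,j)$ coordinate plane. Kac's walk is $X_T=g_T\cdots g_1X_0$, where $X_0\in\mathrm{SO}(n)$ is fixed and the $g_u$ are independent rotations $R_{ij}(\theta)$, each with a uniform pair $i<j$ and a uniform angle. Let $\mu$ be Haar probability measure on $\mathrm{SO}(n)$. Following [PSV], put
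$$
d_k(T)=\sup_f\frac{|\mathbb E f(X_T)-\mu(f)|}{\sqrt{\max\{\operatorname{Var}f(X_T),\ \operatorname{Var}_\mu f\}}},
$$
where $f$ ranges over real polynomials of degree at most $k$ in the matrix entries that are nonconstant on $\mathrm{SO}(n)$. This quantity does not depend on $X_0$. The *pseudo-mixing time* is $t_{\rm pm}(n,k)=\min\{T:d_k(T)\le 1/4\}$. Its study is motivated by the conjecture of Vaikuntanathan and Zamir [VZ] that $n\operatorname{polylog}n$ steps fool every efficient test.

### Previous results

The main theorem of [PSV] states that $d_k(T)\to0$ if $T=\omega(nk(k+\log n)\log n)$. That paper asks whether about $nk^2$ steps are necessary, and whether one can obtain a nontrivial bound for $k$ up to about $n$.

Two further bounds follow from known results.

* The spectral gap of the walk is at least $1/(2n)$ [CCL, Mas]. A routine Fourier argument, inequality (3) below, turns this into $t_{\rm pm}=O(nk\log n)$.
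* The total variation mixing time is $O(n^2\log n)$ [PS26], improved to $O(n^2)$ in a preprint of Jiang [Jia]. This bounds $t_{\rm pm}$ for all $k$.

To our knowledge, the best available bound was therefore $O(\min\{nk\log n,\,n^2\})$. For a walk of length $n\operatorname{polylog}n$, it covers only polylogarithmic degrees.

Related work treats other walks and other tests. For the parallel complex Kac walk, there are results on quantum query algorithms [LQSYZ], on a fixed set of columns [CQSYZ], and on twirling in the symmetric subspace [CLQ+]. For the transvection walk over very large finite fields, any $k$ fixed entries mix in $\Theta(k+n\log n)$ steps [BJN].

### New results

Define
$$
\tau(n,k)=\begin{cases}\dfrac{n\log^2 n}{\log(n/k)}, & 1\le k\le n/\log^{16}n,\\[2mm] (n+k)\log^{18}n, & n/\log^{16}n<k\le n^2.\end{cases}
$$

**Theorem 1.** There are absolute constants $C,n_0$ with the following property. Let $n\ge n_0$ and $1\le k\le n^2$, let $A\ge1$ be an integer, and let $T\ge CA\,\tau(n,k)$. Then there is an event $\mathcal G$, determined by $g_1,\dots,g_T$, with $\mathbb P(\mathcal G)\ge1-n^{-A}$, such that
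$$
\big|\mathbb E[f(X_T)\mid\mathcal G]-\mu(f)\big|\le n^{-A}\,\mu(|f|)
$$
for every $X_0$ and every polynomial $f$ of degree at most $k$.

**Corollary 2.** Under the same assumptions:

1. $d_k(T)\le 2n^{-A/2}$.
2. The law of $X_T$ is within total variation distance $2n^{-A}$ of a probability measure that agrees with $\mu$ on all polynomials of degree at most $k$.

**Theorem 3.** Let $1\le k=k(n)\le n^2$. Then $d_k(T)\to\infty$ as $n\to\infty$ whenever
$$
T\le\max\left\{\frac{n\log n}{4},\ \frac{k\log\big(1+n^2/(2k)\big)}{24\log n}\right\}.
$$

Together these give, for each fixed $\varepsilon>0$,
$$
t_{\rm pm}(n,k)=\Theta_\varepsilon(n\log n)\quad(1\le k\le n^{1-\varepsilon}),\qquad
t_{\rm pm}(n,k)=\tilde\Theta(n+k)\quad(1\le k\le n^2).
$$
This answers both questions from [PSV]. For $k>n^{1-\varepsilon}$ our upper and lower bounds differ by logarithmic factors. We have not optimized these factors or the constants.

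### The method

Conditioning is necessary in Theorem 1. Take $X_0=I$, an even $k\le n/2$, and $f(X)=X_{11}^k$. The first row is untouched with probability $(1-2/n)^T$, so $\mathbb Ef(X_T)\ge(1-2/n)^T$. On the other hand, $\mu(f^2)\le(k/n)^k$. Any argument that compares the bias only with the Haar variance, as in [PSV], therefore needs $T=\Omega(nk\log(n/k))$. Conditioning away rare events is a known device in low-degree analysis [BAH+, CGH+].

The proof has two main parts.

1. *An uncertainty principle (Sections 3 and 4).* A traceless $m$-tensor that decays slowly under the walk is concentrated on basis tensors with at most $m/3$ distinct indices. A typical Kac matrix moves such a tensor almost entirely off that subspace. This handles degrees up to $n/\operatorname{polylog}n$.
2. *A bootstrap (Section 5).* In any representation, the projection onto the vectors fixed by $p$ disjoint plane rotations is dominated by a polynomial of degree $O(p)$ in the Lie algebra. In high-degree representations this polynomial has exponentially small normalized trace. The first part lets us average it, which gives contraction by $e^{-n/\operatorname{polylog}n}$ in all remaining representations at once.

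That Kac's walk absorbs random signs and permutations was exploited in [JPSSS]. Haah, Liu and Tan [HLT] used low moments of a generator to bound the fixed space of a single rotation. Lemma 8 is a many-rotation version of that idea.

## 2. Standard tools

Throughout, $n$ is sufficiently large, $N=\binom n2$, logarithms are natural, and $\|\cdot\|$ is the Euclidean or operator norm.

### Representations

See [GW] for the facts in this subsection. An irreducible unitary representation $\rho$ of $\mathrm{SO}(r)$, $r\ge5$, has an integer highest weight $\lambda=(\lambda_1,\dots,\lambda_{\lfloor r/2\rfloor})$ with nonincreasing absolute values. Only the last entry can be negative, and only for even $r$. Write $d_\rho$ for the dimension and $|\rho|=\sum_i|\lambda_i|$.

For $v,w\in\mathbb R^r$, define the Hermitian operators $J(v,w)=-i\,d\rho(vw^\top-wv^\top)$ and $J_{ab}=J(e_a,e_b)$. They satisfy
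$$
\rho(g)J(v,w)\rho(g)^{-1}=J(gv,gw).\tag{1}
$$

* **(F1)** The Casimir operator $\sum_{a<b}J_{ab}^2$ is the scalar $c_\rho=\sum_i\lambda_i(\lambda_i+r-2i)$.
* **(F2)** The highest weights occurring in $\rho\otimes\mathbb C^r$ are among $\lambda$ and $\lambda\pm e_i$.
* **(F3)** The least $m$ for which $\rho$ occurs in $(\mathbb C^r)^{\otimes m}$ is $|\rho|$.

By (F1) and Chebyshev's sum inequality,
$$
c_\rho\ge\lambda_1^2,\qquad c_\rho\ge\sum_i|\lambda_i|(r+1-2i)\ge r|\rho|/2.\tag{2}
$$

Now take $r=n$. Let $\mathcal H_m\subset(\mathbb C^n)^{\otimes m}$ be the invariant subspace of *traceless* tensors, those annihilated by contracting any two positions. Its orthogonal complement is a sum of equivariant images of $(\mathbb C^n)^{\otimes(m-2)}$. By (F3), $\rho$ therefore occurs in $\mathcal H_{|\rho|}$.

Also by (F3), the polynomial functions of degree at most $k$ on $\mathrm{SO}(n)$ are spanned by the matrix coefficients of the $\rho$ with $|\rho|\le k$. For $k\ge1$, the dimension of this space is
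$$
D_k=\sum_{|\rho|\le k}d_\rho^2\le(n^2+1)^k\le n^{3k}.
$$

For a probability measure $\nu$ on $\mathrm{SO}(n)$, set
$$
\hat\nu(\rho)=\int\rho\,d\nu,\qquad \eta_k(\nu)=\sum_{1\le|\rho|\le k}d_\rho^2\,\|\hat\nu(\rho)\|.
$$
A polynomial $f$ of degree at most $k$ has the Fourier expansion $f(g)=\sum_{|\rho|\le k}d_\rho\operatorname{Tr}(F_\rho\,\rho(g))$, where $F_\rho=\int f\rho^*d\mu$ has norm at most $\mu(|f|)$. Hence
$$
|\nu(f)-\mu(f)|\le\eta_k(\nu)\,\mu(|f|).\tag{3}
$$
Since $D_m\le n^{3m}$, we also have
$$
\|\hat\nu(\rho)\|\le n^{-5|\rho|}\ \text{ for all }1\le|\rho|\le k\quad\Longrightarrow\quad\eta_k(\nu)\le1/n.\tag{4}
$$

### Probability

Let $\epsilon_i$ be independent uniform signs. We use three published inequalities.

* **Rudelson–Vershynin** ([RV, Lemma 3.8]; see also [FR, Chapter 12]). Let $\|M\|_{(s)}$ be the largest norm of an $s\times s$ principal submatrix of $M$. If $v_1,\dots,v_n\in\mathbb R^{2n}$ have all entries at most $h$ in absolute value, and $2\le s\le n$, then
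$$
\mathbb E\Big\|\sum_i\epsilon_iv_iv_i^\top\Big\|_{(s)}\le C h\sqrt s\,\log^2n\,\Big\|\sum_iv_iv_i^\top\Big\|_{(s)}^{1/2}.
$$
* **Talagrand** (see [LT, Chapters 1 and 4]). If $F\ge0$ is convex and $\beta$-Lipschitz on $\mathbb R^n$, then
$$
\mathbb P\big(F(\epsilon)>2\,\mathbb EF(\epsilon)+u\big)\le4e^{-u^2/(16\beta^2)}.
$$
* **Noncommutative Khintchine** ([Buc], with a weaker constant). For Hermitian matrices $Y_a$, independent standard Gaussians $\gamma_a$, and integers $j\ge1$,
$$
\mathbb E\operatorname{Tr}\Big(\sum_a\gamma_aY_a\Big)^{2j}\le(2j)^j\operatorname{Tr}\Big(\sum_aY_a^2\Big)^j.
$$

## 3. Kac matrices have small submatrices

Set $t=\lceil20n\log n\rceil$ and $L=C_0\log^5n$, where $C_0$ is a sufficiently large absolute constant. Let $\Delta_s(U)$ be the largest norm of any $s\times s$ submatrix of $U$. Call $U$ *spread* if
$$
\Delta_s(U)\le\sqrt{Ls/n}\qquad\text{for all }1\le s\le n/2.
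$$

**Lemma 4.** A product of $2t$ Kac rotations is spread with probability at least $1-n^{-5}$.

*Proof.* Write the product as $U_2U_1$, where $U_1$ and $U_2$ are independent products of $t$ rotations.

*Entries.* We use the coupling of [PS17]. One step on the sphere replaces $(x_i,x_j)$ by $\sqrt{x_i^2+x_j^2}\,(\cos\phi,\sin\phi)$, with $\phi$ uniform. Run a chain $x$ from a coordinate vector and a stationary chain $y$, using the same pairs and the same $\phi$.

Put $z_i=x_i^2-y_i^2$, so that $\sum_i z_i=0$. Given the pair, the expected change in $\|z\|^2$ is
$$
\tfrac34(z_i+z_j)^2-z_i^2-z_j^2=-\tfrac14(z_i^2+z_j^2)+\tfrac32z_iz_j.
$$
Its average over pairs is at most $-\|z\|^2/(2n)$. After $t$ steps, $\mathbb E\|z\|^2\le2n^{-10}$, so $\mathbb P(\|z\|>1/n)\le2n^{-8}$.

The standard spherical tail bound gives $\mathbb P(y_i^2>18\log n/n)\le2n^{-9}$. By a union bound, except with probability $8n^{-7}$, all entries of $U_1$ and $U_2$ have absolute value at most $h=\sqrt{20\log n/n}$.

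*Signs.* The pairs used in $U_1=g_t\cdots g_1$ form a connected graph on $[n]$, except with probability at most
$$
\sum_{1\le a\le n/2}\binom na\Big(1-\frac{a(n-a)}N\Big)^t\le\sum_{a\ge1}n^ae^{-at/n}\le n^{-7}.
$$
Condition on a connected sequence of pairs. If step $u$ uses $\{i,j\}$ and $D=R_{ij}(\pi)$, then
$$
DU_1=(Dg_tD)\cdots(Dg_{u+1}D)(Dg_u)g_{u-1}\cdots g_1.
$$
This negates some angles and adds $\pi$ to one, so $DU_1$ has the same conditional law as $U_1$. By connectivity, these matrices $D$ generate all diagonal sign matrices of determinant one.

At a cost of $n^{-7}$ in probability, we may therefore replace $U_2U_1$ by $U_2DU_1$, where $D$ is an independent uniform element of that group. Dropping the determinant condition costs a factor of two in any upper bound on a probability.

*Submatrices.* Fix $U_1,U_2$ with entries bounded by $h$, and let $F(\epsilon)=\Delta_s(U_2\operatorname{diag}(\epsilon)U_1)$. Let $v_i\in\mathbb R^{2n}$ be column $i$ of $U_2$ followed by row $i$ of $U_1$. Then $U_2\operatorname{diag}(\epsilon)U_1$ is an off-diagonal block of $\sum_i\epsilon_iv_iv_i^\top$, and $\|\sum_iv_iv_i^\top\|=2$. The Rudelson–Vershynin inequality with parameter $2s$ gives $\mathbb EF=O(h\sqrt s\log^2n)$.

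Moreover, $F$ is the maximum of $\sum_i\epsilon_i(U_2^\top x)_i(U_1y)_i$ over $s$-sparse unit vectors $x,y$. Since $|(U_1y)_i|\le h\sqrt s$, the function $F$ is convex and $h\sqrt s$-Lipschitz. Talagrand's inequality with $u=h\sqrt s\log n$ gives $F\le\sqrt{Ls/n}$, except with probability $4e^{-(\log n)^2/16}$. A union bound over $s$ completes the proof. ∎

A *block* consists of $4t$ consecutive steps. Call it *good* if the product of its middle $2t$ rotations is spread. Let $\nu_0$ be the law of the product of a block conditioned to be good. Under this conditioning the first and last $t$ steps remain independent Kac steps.

## 4. Representations of degree at most $n/\operatorname{polylog}n$

Fix $1\le m\le n/128$. The standard basis of $(\mathbb C^n)^{\otimes m}$ is indexed by words $x\in[n]^m$. Let $\Pi$ be the coordinate projection onto the words with at most $m/3$ distinct letters.

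Define the orthogonal projections
$$
P_{ij}=\frac1{2\pi}\int_0^{2\pi}R_{ij}(\theta)^{\otimes m}d\theta,\qquad K_{ij}=\frac14\sum_{a=0}^3R_{ij}(a\pi/2)^{\otimes m},
$$
and let $P$ and $K$ be their averages over $i<j$. Thus $P$ is the one-step averaging operator of the walk.

**Lemma 5 (localization).** For every $\psi\in\mathcal H_m$,
$$
\|(I-\Pi)P^t\psi\|\le2(128m/n)^{m/64}\|\psi\|.
$$

*Proof.* **Step 1: reduction to a spectral subspace of $K$.** Since $P_{ij}\le K_{ij}$, we have $0\le P\le K\le I$. The law of a Kac rotation is invariant under conjugation by signed permutation matrices. As $K$ is an average of tensor powers of such matrices, $P$ commutes with $K$.

Let $\mathcal F$ be the sum of the eigenspaces of $K$ with eigenvalue at least $1-m/(64n)$, and let $Q$ be the orthogonal projection onto $\mathcal F$. Then $Q$ commutes with $P$ and preserves $\mathcal H_m$, and
$$
\|(I-Q)P^t\|\le e^{-mt/(64n)}\le n^{-m/64}.
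$$
It therefore suffices to prove
$$
\|(I-\Pi)\psi\|^2\le(128m/n)^{m/32}\quad\text{for every unit vector }\psi\in\mathcal F\cap\mathcal H_m.\tag{5}
$$

Every $\varphi\in\mathcal F$ satisfies
$$
\mathcal E(\varphi):=\sum_{i<j}\|(I-K_{ij})\varphi\|^2=N\langle\varphi,(I-K)\varphi\rangle\le\frac{mn}{128}\|\varphi\|^2.\tag{6}
$$

Let $r_i(x)$ be the multiplicity of the letter $i$ in $x$. Let $o(x)$ count the letters of odd multiplicity, and let $b(x)$ count the letters of multiplicity exactly two. Signed permutations preserve both statistics. So restricting a vector of $\mathcal F$ to a level set of $o$ or of $b$ gives another vector of $\mathcal F$.

**Step 2: few letters have odd multiplicity.** If $r_i(x)+r_j(x)$ is odd, then $R_{ij}(\pi)^{\otimes m}$ negates the basis vector $x$, so $K_{ij}$ annihilates it. A vector $\varphi$ supported on $\{o=a\}$ thus satisfies
$$
\mathcal E(\varphi)\ge a(n-a)\|\varphi\|^2\ge\frac{an}2\|\varphi\|^2.
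$$
By (6), every vector of $\mathcal F$ is supported on $\{o\le m/64\}$.

**Step 3: few letters have multiplicity two.** Take $\psi$ as in (5). Let $\psi_\ell\in\mathcal F$ be its restriction to $\{b=\ell\}$, and put $w_\ell=\|\psi_\ell\|^2$, with $w_\ell=0$ for $\ell<0$.

Fix $\ell\ge1$. Below, $y$ ranges over words of length $m$ that have exactly two blank positions and exactly $\ell-1$ letters of multiplicity two. Let $Y$ be the set of letters in $y$, and let $y[i]$ be the word obtained by filling both blanks with $i$.

A word with $b=\ell$ can be written as $y[i]$ with $i\notin Y$ in exactly $\ell$ ways. Hence
$$
\ell w_\ell=\sum_y\sum_{i\notin Y}|\psi(y[i])|^2.
$$
Tracelessness gives $\sum_{i\notin Y}\psi(y[i])=-\sum_{i\in Y}\psi(y[i])$. Apply the identity
$$
q\sum_i|z_i|^2=\sum_{i<j}|z_i-z_j|^2+\Big|\sum_iz_i\Big|^2
$$
to the $q=n-|Y|\ge n/2$ numbers $z_i=\psi(y[i])$, $i\notin Y$. Summing over $y$ gives $\frac{n\ell}{2}w_\ell\le S_1+S_2$, where
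$$
S_1=\sum_y\sum_{\substack{i<j\\ i,j\notin Y}}|\psi(y[i])-\psi(y[j])|^2,\qquad S_2=\sum_y\Big|\sum_{i\in Y}\psi(y[i])\Big|^2.
$$

To bound $S_1$, fix $i<j$. The pairs of words $\{y[i],y[j]\}$ with $i,j\notin Y$ are pairwise disjoint and lie in $\{b=\ell\}$. The quarter turn $R_{ij}(\pi/2)^{\otimes m}$ swaps the two words of each pair, with no sign change. Each pair therefore contributes $\frac12|\psi(y[i])-\psi(y[j])|^2$ to $\|(I-K_{ij})\psi_\ell\|^2$. By (6),
$$
S_1\le2\mathcal E(\psi_\ell)\le\frac{mn}{64}w_\ell.
$$

For $S_2$, Cauchy–Schwarz and $\sum_{i}r_i(y)\le m$ give
$$
S_2\le m\sum_y\sum_{i\in Y}\frac{|\psi(y[i])|^2}{r_i(y)}.
$$
Every word $x=y[i]$ in this sum has $b(x)\in\{\ell-1,\ell-2\}$. Its total coefficient in the double sum is at most
$$
\sum_{i:\,r_i(x)\ge3}\binom{r_i(x)}2\frac1{r_i(x)-2}\le\sum_ir_i(x)=m.
$$
Thus $S_2\le m^2(w_{\ell-1}+w_{\ell-2})$.

For $\ell\ge m/16$, these estimates combine to give
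$$
w_\ell\le\frac{64m}n(w_{\ell-1}+w_{\ell-2}).
$$
The tails $W_\ell=\sum_{j\ge\ell}w_j$ therefore satisfy $W_\ell\le(128m/n)W_{\ell-2}$ for $\ell\ge m/16$. Starting at $\ell=\lceil m/8\rceil$, this can be applied at least $m/32$ times, so
$$
W_{\lceil m/8\rceil}\le(128m/n)^{m/32}.
$$

**Step 4: counting letters.** A letter that occurs in a word and is counted by neither $o$ nor $b$ has multiplicity at least four. If $o\le m/64$ and $b<m/8$, the number of distinct letters is thus at most
$$
o+b+\frac{m-2b}4\le\frac{21m}{64}<\frac m3.
$$
Steps 2 and 3 now give (5). ∎

Put $\Lambda=3\cdot5^{64}L^3=\Theta(\log^{15}n)$.

**Proposition 6.** If $1\le m=|\rho|\le n/\Lambda$, then $\|\hat\nu_0(\rho)\|\le(\Lambda m/n)^{m/64}$.

*Proof.* We first show that every spread $U$ satisfies
$$
\|\Pi U^{\otimes m}\Pi\|\le(3L^3m/n)^{m/6}.\tag{7}
$$
Let $s=\lfloor m/3\rfloor$. If $s=0$, then $\Pi=0$. Otherwise, assign to each word with at most $s$ distinct letters one $s$-element set containing those letters. Every unit vector $\varphi$ in the range of $\Pi$ becomes an orthogonal sum of vectors $\varphi_S\in(\mathbb C^S)^{\otimes m}$, and $\sum_S\|\varphi_S\|\le\binom ns^{1/2}$.

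The compression of $U^{\otimes m}$ from $(\mathbb C^S)^{\otimes m}$ to $(\mathbb C^{S'})^{\otimes m}$ is the $m$th tensor power of an $s\times s$ submatrix of $U$. Hence
$$
\|\Pi U^{\otimes m}\Pi\|\le\binom ns\Delta_s(U)^m\le\Big(\frac{3en}m\Big)^{m/3}\Big(\frac{Lm}{3n}\Big)^{m/2}\le\Big(\frac{3L^3m}n\Big)^{m/6},
$$
which is (7).

For unit vectors $\psi,\psi'\in\mathcal H_m$, Lemma 5 and (7) give
$$
|\langle P^t\psi',U^{\otimes m}P^t\psi\rangle|\le\Big(\frac{3L^3m}n\Big)^{m/6}+4\Big(\frac{128m}n\Big)^{m/64}\le5\Big(\frac{3L^3m}n\Big)^{m/64}\le\Big(\frac{\Lambda m}n\Big)^{m/64}.
$$
The operator $P$ is self-adjoint, and $\hat\nu_0(\rho)$ is an average of the operators $P^tU^{\otimes m}P^t$ over spread $U$, restricted to a copy of $\rho$ in $\mathcal H_m$. The claim follows. ∎

## 5. All higher representations

In this section $\operatorname{tr}$ denotes the normalized trace, so that $\operatorname{tr}I=1$.

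**Lemma 7.** Let $\rho$ be an irreducible representation of $\mathrm{SO}(r)$, $r\ge5$, on a space $V$. Put $c=c_\rho$, $\sigma^2=c/\binom r2$, and $\Gamma=\sum_{b=2}^rJ_{1b}^2$. Then $\operatorname{tr}J_{12}^2=\sigma^2$, and for all integers $j\ge1$,
$$
\operatorname{tr}\Gamma^j\le(2j)^j\,\frac{2c}r\Big(\frac{2c+2r^2}r\Big)^{j-1},\tag{8}
$$
$$
\operatorname{tr}J_{12}^{2j}\le(2j)^{2j}\sigma^2(\sigma^2+3)^{j-1}.\tag{9}
$$

*Proof.* The operators $J_{ab}$, $a<b$, are conjugate by (1), which gives the first assertion.

Define $B_a:V\to V\otimes\mathbb C^r$ by $B_a\psi=\sum_bJ_{ab}\psi\otimes e_b$. Then
$$
\sum_aB_a^*B_a=2cI,\qquad\sum_aB_aB_a^*=\Omega^*\Omega,\qquad\text{where }\ \Omega=\sum_{a,b}J_{ab}\otimes e_ae_b^\top.
$$
The Casimir operator of $\rho\otimes\mathbb C^r$ is $(c+r-1)I-2i\Omega$. By (F1) and (F2), the eigenvalues of $-i\Omega$ are therefore among
$$
\lambda_l-l+1,\qquad-\lambda_l-r+l+1,\qquad-(r-1)/2.
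$$
So $\|\Omega\|\le\lambda_1+r$. By (2), both $\sum_aB_a^*B_a$ and $\sum_aB_aB_a^*$ have norm at most $\beta=2c+2r^2$. Both have unnormalized trace $2c\,d_\rho$.

Let $B=\sum_a\gamma_aB_a$ for a standard Gaussian vector $\gamma\in\mathbb R^r$. The Khintchine inequality, applied to the Hermitian matrices $\begin{pmatrix}0&B_a^*\\B_a&0\end{pmatrix}$, gives
$$
\mathbb E\operatorname{tr}(B^*B)^j\le(2j)^j\,2c\,\beta^{j-1}.
$$
Now $B^*B=\sum_bJ(\gamma,e_b)^2$, and this sum is unchanged if $(e_b)$ is replaced by another orthonormal basis. By (1), it is conjugate to $\|\gamma\|^2\Gamma$. Since $\mathbb E\|\gamma\|^{2j}\ge r^j$, we obtain (8).

Similarly, $\sum_{b\ge2}\gamma_bJ_{1b}$ is conjugate to $(\sum_{b\ge2}\gamma_b^2)^{1/2}J_{12}$. The Khintchine inequality gives
$$
(r-1)^j\operatorname{tr}J_{12}^{2j}\le(2j)^j\operatorname{tr}\Gamma^j.
$$
Substituting (8), with $2c/r=(r-1)\sigma^2$ and $\beta/r\le(r-1)(\sigma^2+3)$, proves (9). ∎

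Fix $a_0=10^{-4}$.

**Lemma 8.** Let $\rho$ be an irreducible representation of $\mathrm{SO}(n)$ with $|\rho|=m\ge1$, and let $1\le p\le n/400$. Put $H_j=J_{2j-1,2j}$. There is $\alpha>0$ such that the Hermitian operator $\Phi=\prod_{j=1}^p(I-\alpha H_j^2)$ satisfies
$$
\operatorname{tr}\Phi^2\le\sqrt2\,\exp\Big(-\frac{a_0p}2\cdot\frac m{m+3n}\Big).
$$

*Proof.* Set
$$
c=c_\rho,\qquad\sigma^2=\frac cN,\qquad\omega=\frac{\sigma^2}{\sigma^2+3},\qquad\alpha=\frac{a_0}{\sigma^2+3}.
$$
By (2), $\sigma^2\ge m/n$, so $\omega\ge m/(m+3n)$.

For $0\le u\le2p$, let $G_u\cong\mathrm{SO}(n-u)$ act on the coordinates $u+1,\dots,n$. Let $C_u=\sum_{u<a<b}J_{ab}^2$ be its Casimir operator. It commutes with $\rho(G_u)$. Consequently the $C_u$ commute with one another, and
$$
cI=C_0\ge C_1\ge\dots\ge C_{2p}\ge0.
$$

We use the following *averaging principle*. Let $Z\ge0$ commute with $\rho(G_u)$, and let $Y$ be a Hermitian element of the unital algebra generated by the $J_{ab}$ with $a,b>u$. Suppose that, on every irreducible $G_u$-subrepresentation with Casimir value $c'$, the normalized trace of $Y$ is at most $\chi(c')$. Then
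$$
\operatorname{tr}(ZY)\le\operatorname{tr}\big(Z\chi(C_u)\big).\tag{10}
$$
Indeed, averaging $Y$ over conjugation by $\rho(G_u)$ does not change the left side. By Schur's lemma, the average acts on each irreducible summand as the normalized trace of $Y$ there. Note that always $0\le c'\le c$.

**Step 1: $C_{2p}$ is rarely below $c/2$.** Put $M=4(c+n^2)/n$ and $\theta=1/(4eM)$. The difference $C_u-C_{u+1}$ is the operator $\Gamma$ of Lemma 7 for the group $G_u$. Since $n-u\ge n/2$, inequality (8) bounds its $j$th moment on every irreducible $G_u$-summand by $(2j)^j(4c/n)M^{j-1}$.

Using $(2j)^j\le(2e)^jj!$, the normalized trace of $e^{\theta(C_u-C_{u+1})}$ on that summand is at most
$$
1+\frac{8e\theta c}n\sum_{j\ge1}(2e\theta M)^{j-1}=1+\frac{16e\theta c}{n}\le e^{44\theta c/n}.
$$
Apply (10) with $Z=e^{\theta(cI-C_u)}$ for $u=0,\dots,2p-1$. This gives
$$
\operatorname{tr}e^{\theta(cI-C_{2p})}\le e^{88p\theta c/n}\le e^{\theta c/4}.
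$$
Since $n^2/N\le3$, we have $c/(c+n^2)\ge\omega$. Markov's inequality for the eigenvalues of $C_{2p}$ now gives
$$
\operatorname{tr}\mathbf 1\{C_{2p}<c/2\}\le e^{-\theta c/4}\le e^{-n\omega/(64e)}\le e^{-p\omega}.\tag{11}
$$

**Step 2: each factor of $\Phi$ contracts.** Consider an irreducible $G_{2j-2}$-summand with Casimir value $c'$. Put $v=c'/\binom{n-2j+2}2$. Then $c'/N\le v\le2\sigma^2$, so $\alpha(v+3)\le2a_0$.

For $x\ge0$ we have $(1-x)^4\le1-4x+6x^2+x^4$. By Lemma 7, the normalized trace of $(I-\alpha H_j^2)^4$ on this summand is therefore at most
$$
1-\alpha v\big[4-6\cdot4^4(2a_0)-8^8(2a_0)^3\big]\le1-2\alpha v\le e^{-2\alpha c'/N}.\tag{12}
$$

The operators $H_1,\dots,H_p,C_0,C_2,\dots,C_{2p}$ all commute. Indeed, $H_j$ either is a generator of $G_{2l}$ or acts on coordinates disjoint from those of $G_{2l}$. Define $Z_0=I$ and
$$
Z_j=\prod_{l=1}^j(I-\alpha H_l^2)^4\,e^{2\alpha C_{2l-2}/N}.
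$$
The operator $Z_{j-1}e^{2\alpha C_{2j-2}/N}$ is positive semidefinite and commutes with $\rho(G_{2j-2})$. So (10) and (12) give $\operatorname{tr}Z_j\le\operatorname{tr}Z_{j-1}$. As the $C_u$ decrease,
$$
\operatorname{tr}\big(\Phi^4e^{2\alpha pC_{2p}/N}\big)\le\operatorname{tr}Z_p\le1.
$$

Finally, Cauchy–Schwarz and (11) give
$$
(\operatorname{tr}\Phi^2)^2\le\operatorname{tr}e^{-2\alpha pC_{2p}/N}\le e^{-\alpha p\sigma^2}+e^{-p\omega}\le2e^{-a_0p\omega}.\qquad∎
$$

We now combine Lemma 8 with Section 4. Set
$$
m_0=\lfloor n/(e\Lambda)\rfloor,\qquad p=\lfloor m_0/8\rfloor=\Theta(n/\log^{15}n).
$$
Let $\nu_1$ be the convolution of $\lceil320\log n\rceil$ copies of $\nu_0$. Proposition 6 gives
$$
\|\hat\nu_1(\rho)\|\le n^{-5|\rho|}\qquad(1\le|\rho|\le m_0).\tag{13}
$$
By (3) and (4), every polynomial $f$ of degree at most $m_0$ that is nonnegative on $\mathrm{SO}(n)$ satisfies
$$
\nu_1(f)\le2\mu(f).\tag{14}
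$$

Let $\nu_2$ be the law of $g_{2p}\cdots g_1U$, where $U\sim\nu_1$ and the $g_u$ are independent Kac rotations, independent of $U$.

**Proposition 9.** For every irreducible $\rho$ with $m=|\rho|>m_0$,
$$
\|\hat\nu_2(\rho)\|\le\exp\Big(-\frac{a_0p}8\cdot\frac m{m+3n}\Big).
$$

*Proof.* Write $\xi=a_0pm/(m+3n)$. Fix any $p$ disjoint coordinate pairs, and let $E$ be the orthogonal projection onto the vectors fixed by all rotations in those $p$ planes. We claim that
$$
\|E\,\hat\nu_1(\rho)\|\le2e^{-\xi/4}.\tag{15}
$$

By conjugation, Lemma 8 applies to the generators of these planes. The resulting operator $\Phi$ is Hermitian and acts as the identity on the range of $E$. Hence $E\le\Phi^2$.

For a unit vector $\psi$, consider the nonnegative function
$$
f(U)=\langle\psi,\rho(U)^{-1}\Phi^2\rho(U)\psi\rangle.
$$
By (1), each $\rho(U)^{-1}J_{ab}\rho(U)$ is a quadratic polynomial in the entries of $U$ with operator coefficients. So $f$ has degree at most $8p\le m_0$, *however large $|\rho|$ is*. Schur's lemma gives $\mu(f)=\operatorname{tr}\Phi^2$. By Jensen's inequality, (14) and Lemma 8,
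$$
\|E\hat\nu_1(\rho)\psi\|^2\le\int\|E\rho(U)\psi\|^2d\nu_1(U)\le\nu_1(f)\le2\sqrt2\,e^{-\xi/2}.
$$
This proves (15).

Call one of the $2p$ added steps *fresh* if its pair is disjoint from the pairs of all earlier added steps. Given the past, a step fails to be fresh with probability at most $8p/n$. So at least $p$ steps are fresh, except with probability at most $\binom{2p}p(8p/n)^p\le e^{-p}$.

Condition on a sequence of pairs with at least $p$ fresh steps, and choose $p$ of them. Their pairs are disjoint; let $E$ be the corresponding projection. Averaging $\rho(g_{2p}\cdots g_1)$ over the angles gives a product $W$ of orthogonal projections. The projection of a fresh step commutes with every factor to its right, so $W=WE$. Hence $\|W\hat\nu_1(\rho)\|\le2e^{-\xi/4}$ by (15).

Averaging over the pairs gives
$$
\|\hat\nu_2(\rho)\|\le e^{-p}+2e^{-\xi/4}\le3e^{-\xi/4}.
$$
For $m>m_0$ we have $\xi=\Omega(n/\log^{30}n)$, uniformly in $m$. The last expression is therefore at most $e^{-\xi/8}$ for large $n$. ∎

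## 6. Proofs of Theorem 1 and Corollary 2

*Proof of Theorem 1.* Replacing $f(X)$ by $f(XX_0)$ preserves the degree and the Haar distribution of $f$, so we may take $X_0=I$.

We first construct a *run* of $O(\tau(n,k))$ steps, which *succeeds* if all its blocks are good. It will succeed with probability at least $1-n^{-3}$. The law $\nu$ of its product, conditioned on success, will satisfy $\eta_k(\nu)\le1/n$.

*Case 1: $k\le n/\log^{16}n$.* For large $n$ we have $\Lambda\le(n/k)^{31/32}$. Proposition 6 then gives
$$
\|\hat\nu_0(\rho)\|\le(k/n)^{|\rho|/2048}\qquad(1\le|\rho|\le k).
$$
Let the run consist of $\lceil10240\log n/\log(n/k)\rceil$ blocks. Its length is $O(\tau(n,k))$. The law $\nu$ is the corresponding convolution power of $\nu_0$, so (4) applies.

*Case 2: $n/\log^{16}n<k\le n^2$.* A *round* consists of $\lceil320\log n\rceil$ blocks followed by $2p$ further steps. Conditioned on its blocks being good, its product has law $\nu_2$. Let the run consist of
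$$
\Big\lceil\frac{40(k+3n)\log n}{a_0p}\Big\rceil=O\Big(\frac{n+k}n\log^{16}n\Big)
$$
rounds. Each round has $O(n\log^2n)$ steps, so the run has $O((n+k)\log^{18}n)$ steps. The hypothesis of (4) follows from (13) when $|\rho|\le m_0$, and from Proposition 9 when $m_0<|\rho|\le k$.

In both cases the run contains at most $n^2$ blocks. By Lemma 4, it fails with probability at most $n^{-3}$.

Choose $C$ so that $T\ge CA\tau(n,k)$ steps contain $2A$ disjoint runs. Let $\mathcal G$ be the event that at least $A$ of them succeed. Then
$$
\mathbb P(\mathcal G^c)\le4^An^{-3A}\le n^{-A}.
$$

Condition on the exact set of successful runs, and suppose it has size at least $A$. The runs and the leftover steps remain independent. So the Fourier transform of the conditional law $\nu'$ of $X_T$ is a product of contractions, at least $A$ of which equal $\hat\nu(\rho)$. Therefore
$$
\eta_k(\nu')\le\sum_{1\le|\rho|\le k}d_\rho^2\|\hat\nu(\rho)\|^A\le\eta_k(\nu)^A\le n^{-A}.
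$$
Apply (3) and average over the possible sets of successful runs. ∎

*Proof of Corollary 2.* Put $\delta=n^{-A}$, and let $\nu_{\mathcal G}$ be the law of $X_T$ given $\mathcal G$.

For real $f$, Cauchy–Schwarz gives
$$
|\mathbb Ef(X_T)-\nu_{\mathcal G}(f)|=\frac{|\operatorname{Cov}(f(X_T),\mathbf 1_{\mathcal G})|}{\mathbb P(\mathcal G)}\le\sqrt{\frac\delta{1-\delta}}\,\sqrt{\operatorname{Var}f(X_T)}.
$$
Theorem 1, applied to $f-\mu(f)$, gives $|\nu_{\mathcal G}(f)-\mu(f)|\le\delta\sqrt{\operatorname{Var}_\mu f}$. Hence $d_k(T)\le\sqrt{\delta/(1-\delta)}+\delta\le2\sqrt\delta$, which is part 1.

On real polynomials of degree at most $k$, the functional $f\mapsto\nu_{\mathcal G}(f)-\mu(f)$ has norm at most $\delta$ with respect to $L^1(\mu)$. By Hahn–Banach, it equals $f\mapsto\mu(fh)$ for some function $h$ with $|h|\le\delta$. Taking $f=1$ shows $\mu(h)=0$. Thus
$$
\nu_*=\frac{\nu_{\mathcal G}+(\delta-h)\mu}{1+\delta}
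$$
is a probability measure that agrees with $\mu$ in degrees at most $k$. Both $\nu_*$ and the law of $X_T$ are within total variation distance $\delta$ of $\nu_{\mathcal G}$. This proves part 2. ∎

## 7. Proof of Theorem 3

Take $X_0=I$. We give one test for each term in the maximum.

**The trace test.** Suppose $T\le\frac14n\log n$, and let $f(X)=\operatorname{Tr}X$. Under $\mu$ it has mean $0$ and variance $1$. Since $\mathbb Eg_1=(1-2/n)I$,
$$
M:=\mathbb Ef(X_T)=n(1-2/n)^T=(1+o(1))\,ne^{-2T/n}\ge(1-o(1))\sqrt n.
$$

Also $\mathbb Ef(X_T)^2=\operatorname{Tr}(P^T)$, where $P=\mathbb E[g_1\otimes g_1]$. On the span of the vectors $e_a\otimes e_a$, the operator $P$ has eigenvalue $1$ once and eigenvalue $1-1/(n-1)$ with multiplicity $n-1$. For $a\ne b$,
$$
P(e_a\otimes e_b)=\frac{\binom{n-2}2}N\,e_a\otimes e_b+\frac1{2N}(e_a\otimes e_b-e_b\otimes e_a).
$$
The remaining eigenvalues are therefore nonnegative and at most
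$$
\frac{\binom{n-2}2+1}N=\Big(1-\frac2n\Big)^2+\frac4{n^2(n-1)}.
$$
It follows that
$$
\operatorname{Var}f(X_T)\le1+ne^{-T/n}+O(T/n^3)\,M^2=O(n^{-1/4})\,M^2.
$$
Thus $d_k(T)\ge d_1(T)\to\infty$.

**A polynomial that vanishes on the walk.** This is a version of the classical dimension bound for designs. We may assume $k\ge2$, because the first term of the maximum dominates when $k=1$. Suppose $T$ is at most the second term, and put $\ell=\lfloor k/2\rfloor\ge k/3$.

Let $\mathcal I$ be the space of real polynomial functions on $\mathrm{SO}(n)$ of degree at most $\ell$ that vanish at every possible value of $X_T$. For each of the $N^T$ sequences of pairs, a polynomial of degree at most $\ell$ in $X_T$ is a trigonometric polynomial of degree at most $\ell$ in each of the $T$ angles. Hence the codimension $H$ of $\mathcal I$ satisfies
$$
H\le\big(N(2\ell+1)\big)^T\le n^{4T}\le\Big(1+\frac{n^2}{2k}\Big)^{k/6}\le\Big(1+\frac N\ell\Big)^{\ell/2}.
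$$

The $N$ entries above the diagonal are local coordinates on $\mathrm{SO}(n)$ near $I$, so they are algebraically independent. Therefore
$$
D_\ell\ge\binom{N+\ell}\ell\ge\Big(1+\frac N\ell\Big)^\ell\ge N.
$$
In particular, $H/D_\ell\le D_\ell^{-1/2}\le N^{-1/2}$.

Let $(f_i)$ be an $L^2(\mu)$-orthonormal basis of $\mathcal I$, and set
$$
f=\frac1{D_\ell-H}\sum_if_i^2.
$$
Then $\deg f\le k$, $\mu(f)=1$, and $f(X_T)=0$ always.

The space of all real polynomial functions of degree at most $\ell$ is translation invariant. So the sum of squares of any orthonormal basis of it is the constant $D_\ell$. Completing $(f_i)$ to such a basis shows that $0\le f\le D_\ell/(D_\ell-H)$. Consequently
$$
\operatorname{Var}_\mu f\le\frac H{D_\ell-H}\longrightarrow0.
$$
The two means differ by $1$, while both variances tend to zero. Thus $d_k(T)\to\infty$. ∎
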